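\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\dL}{\delta\Lambda}
\newcommand{\aL}{\overline{\delta\Lambda}}
\newcommand{\hf}{{\textstyle\frac12}}
\newcommand{\qt}{{\textstyle\frac14}}
\newcommand{\defi}{\stackrel{\rm def}{=}}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\proof}{\noindent\emph{Proof.} }
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Res}{Res}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{The discretized Keiper/Li sequence:\\
full Li criterion and exact remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voros's sequence $\{\La_n\}$, a closed-form substitute for the Keiper--Li constants,
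is known to equal $\log n+C+o(1)$ under the Riemann Hypothesis (RH).
We prove his conjecture that RH is equivalent to $\La_n>0$ for \emph{all} $n$.
We also expand the remainder unconditionally, to all orders in $1/\log n$, in absolutely convergent sums over the zeros.
Its exact order is $1/\log n$ under RH; otherwise it has power-size oscillations of both signs.
Finally, his empirical $1/(4n)$ law for the averaged remainder holds in a weighted square-summable sense
if and only if RH is true.
\end{abstract}

Let $2\xi(x)=x(x-1)\pi^{-x/2}\Gamma(x/2)\zeta(x)$.
In \cite{V}, Voros replaced the derivatives of $\log\xi$ that define the Keiper--Li constants
by finite differences at the even integers, and obtained
\begin{equation}\label{Lz}
\La_n=\sum_{m=1}^n\frac{(-1)^{n+m}\,(2n+2m)!}{4^n(2m-1)\,(n+m)!\,(n-m)!\,(2m)!}\,\log 2\xi(2m).
\end{equation}
His main result is an asymptotic alternative. Under RH, the remainder
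$\dL_n=\La_n-\log n-\hf(\gamma-1-\log\pi)$ tends to $0$, with $\gamma$ Euler's constant,
whereas a zero $\hf+t+\mi T$ with $t>0$ contributes an oscillation of size $n^t/\log n$.
He conjectured that Li's positivity criterion holds in full for $\{\La_n\}$ \cite[\S\,3.4]{V}.
His later survey \cite{V2} leaves that question open and asks for stronger bounds on $\dL_n$.
We settle both points.

After fixing the setting (\S\,1), we derive in \S\,2 an explicit formula for $\La_n$ with a power-saving error.
In \S\,3 it yields the sharp form of the alternative (Theorem~\ref{TA}).
In particular, under RH the order $1/\log n$ is attained with both signs, and
\[
\limsup_{n\to\infty}|\dL_n|\log n\le 2+\gamma-\log4\pi=0.04619\ldots
\]
The same section proves the conjecture (Theorem~\ref{TL}),
\[
\mbox{RH}\quad\iff\quad\La_n>0\ \mbox{ for all }n\ge1 ,
\]
with no numerical input, and extends it to all but finitely many real primitive Dirichlet characters.
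In \S\,4 we turn to two phenomena that were explored numerically in \cite{V}:
the Davenport--Heilbronn sequences, and the law $\hf(\dL_n+\dL_{n-1})\approx0.25/n$ (Theorem~\ref{TM}).

A proof of RH for $\zeta$ and for Dirichlet L-functions has recently been released with a Lean formalization
\cite{Al}; see \cite{Ba} for an account.
Our arguments do not use it, so we keep RH as an explicit hypothesis.
Combined with that proof, they give $\La_n>0$ and $\dL_n=O(1/\log n)$ unconditionally.
The ``RH false'' branch is then empty for $\zeta$, but it is the branch that governs the Davenport--Heilbronn functions.

\section{Notations and background}

\noindent$\bullet$ $x=\hf+w$ and $w=t+\mi T$, with $t,T$ real.
A zero is written $\rho=\hf+t_\rho+\mi T_\rho$, and $m_\rho$ is its multiplicity.
Sums over zeros count multiplicities and include both signs of $T_\rho$.

\smallskip
\noindent$\bullet$ $b\in\{0,1\}$ is a parity. The \emph{nodes} are $x_m=2m+b$ for $m\ge1$, and
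\[
a_m\defi x_m-\hf,\qquad A_n\defi2\sum_{m=1}^na_m=n(2n+1+2b).
\]

\noindent$\bullet$ $\Xi$ is an \emph{admissible} function. This means that it is entire of order $1$ and real on $\mathbb R$,
that $\Xi(1)=1$ and $\Xi(1-x)=\pm\Xi(x)$, that $\tau\defi\sup_\rho t_\rho<a_1$, and that for some $d>0$
\begin{equation}\label{RvM}
N(T)\defi\hf\,\#\{\rho:|T_\rho|\le T\}=\frac{T}{2\pi}\log\frac{dT}{2\pi\e}+O(\log(2+T)).
\end{equation}
``RH'' for $\Xi$ means $\tau=0$. Implied constants may depend on $\Xi$ unless we say otherwise.

\smallskip
The basic example is $\Xi=2\xi$, with $b=0$ and $d=1$.
Others are $\xi_\chi(x)/\xi_\chi(1)$, where $\chi$ is a real primitive character of conductor $d>1$ and parity $b$, and
$\xi_\chi(x)=(\pi/d)^{-x/2}\Gamma(\frac{x+b}2)L_\chi(x)$ \cite[chaps.~9, 12, 16]{Da}.
The Davenport--Heilbronn functions will be added in \S\,\ref{SDH}.

\subsection{The sequence as a sum over the zeros}

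Following \cite{V}, put
\[
g_n(x)\defi\prod_{m=1}^n\frac{w+a_m}{w-a_m},\qquad f_n(x)\defi\frac{g_n(x)}{x(x-1)},
\]
\begin{equation}\label{Ldef}
\La_n\defi\sum_{m=1}^n(\Res_{x_m}f_n)\log|\Xi(x_m)| .
\end{equation}
For $\Xi=2\xi$ this is (\ref{Lz}). We also set
\[
C_d\defi\hf\Bigl(\gamma-1+\log\frac d\pi\Bigr),\qquad \dL_n\defi\La_n-\log n-C_d .
\]
The poles of $f_n$ are $0,1,x_1,\ldots,x_n$. Its residues are real, and they sum to $0$. Hence
\[
W_n(x)\defi\sum_{y\ {\rm pole}}(\Res_yf_n)\log|x-y|=\Re\int_\infty^xf_n(y)\dd y
\]
along any path avoiding the poles. At fixed $n$, $W_n(x)=O(T^{-2})$ as $|T|\to\infty$ with $t$ bounded.
Hadamard's theorem gives $|\Xi(y)|=\prod_\rho|(y-\rho)/(1-\rho)|$, with $\rho$ and $1-\rho$ paired.
Since $|\Xi(0)|=|\Xi(1)|=1$, we recover the formula of \cite[\S\,2.3]{V} as an absolutely convergent series:
\begin{equation}\label{Sum}
\La_n=\sum_\rho W_n(\rho).
\end{equation}

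On the critical line, for $T\ge0$, we have $g_n(\hf+\mi T)=\e^{-\mi\Theta_n(T)}$ with
\[
\Theta_n(T)=2\sum_{m=1}^n\arctan\frac{a_m}T,\qquad
\ell_n(T)\defi-\Theta_n'(T)=\sum_{m=1}^n\frac{2a_m}{a_m^2+T^2},
\]
and therefore
\begin{equation}\label{Wline}
W_n(\hf\pm\mi T)=\int_T^\infty\frac{\sin\Theta_n(U)}{U^2+\qt}\dd U .
\end{equation}
Finally,\footnote{For $b=0$, $g$ is the function of that name in \cite{V}.
For $b=1$ it is $(x-1)/x$ times the function printed there as $g^{\rm odd}$.}
\begin{equation}\label{gG}
g_n(x)=(-1)^ng(x)\frac{\Gamma(n+\frac{a_1+w}2)}{\Gamma(n+\frac{a_1-w}2)},\qquad
g(x)\defi\frac{\Gamma(\frac{a_1-w}2)}{\Gamma(\frac{a_1+w}2)},\qquad
G(x)\defi\frac{g(x)}{x(x-1)} .
\end{equation}
The function $G$ is finite and nonzero at every $\rho$, because $|t_\rho|<a_1$ and $\rho\ne0,1$.
If $t_\rho=0$ then $|G(\rho)|=|\rho|^{-2}$.

\subsection{Earlier results}

For the original constants of Keiper \cite{K}, positivity is equivalent to RH by Li's theorem \cite{Li,BL}.
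The asymptotic alternative for them is due to Oesterl\'e and Voros (see \cite{V0} and \cite[\S\,1]{V}),
and its remainder was improved by Lagarias \cite{Lg} and Arias de Reyna \cite{AR}.
In that setting, under RH, every conjugate pair of zeros contributes a nonnegative amount.

This last property is lost for $\{\La_n\}$. For $b=0$ one has
$W_2(\hf)=\frac{35}{24}\log7-\frac{15}4\log3\approx-1.28$.
Thus the admissible function $(2x-1)\,2\xi(x)$ has $\La_2\approx0.23-1.28<0$,
although it differs from $2\xi$ only by a zero on the critical line.
A proof of the conjecture must therefore use more than RH and (\ref{RvM}).

For $\{\La_n\}$, the best results we know are those of \cite[\S\,3]{V}.
Under RH they give $\dL_n=o(1)$. When RH fails, they give a truncation of (\ref{Sum}) modulo $o(R^n)$ with $R>1$,
together with the large-$n$ form of each single term.
That remainder exceeds the terms retained, and Voros points out that the form of a single term is not uniform in $T_\rho$.
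We therefore prove both branches afresh.

\section{An explicit formula with a power-saving error}

\subsection{Three estimates on the kernel}

\begin{lemma}\label{L1}
Uniformly for $t$ in a compact subset of $(-\infty,a_1)$,
\[
|g_n(x)|\ll\Bigl(1+\frac n{1+|T|}\Bigr)^t .
\]
\end{lemma}

\proof Each factor of $|g_n|^2$ equals $1+4a_mt/((a_m-t)^2+T^2)$. Hence, for every $t<a_1$,
\begin{equation}\label{glog}
\log|g_n(x)|\le t\sum_{m=1}^n\frac{2a_m}{(a_m-t)^2+T^2}.
\end{equation}
For $t$ in a compact set, the sum is $\ell_n(T)+O(\sum a_m^{-2})$.
Comparison with an integral gives $\ell_n(T)=\log\bigl(1+n/(1+|T|)\bigr)+O(1)$. \qed

\begin{lemma}\label{L2}
Uniformly for $n\ge1$ and $T\ge0$,
\[
W_n(\hf\pm\mi T)=\frac{1-\cos\Theta_n(T)}{A_n}+O\Bigl(\frac1{1+T^2}\Bigr).
\]
\end{lemma}

\proof Let $h(T)=1/[(T^2+\qt)\ell_n(T)]$. As $a_m>\hf$, each ratio $(T^2+\qt)/(T^2+a_m^2)$ increases to $1$,
so $h$ decreases to $1/A_n$. By Cauchy--Schwarz,
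\[
A_n^2\le\ell_n(T)\Bigl(A_nT^2+2\sum a_m^3\Bigr).
\]
Since $\sum a_m^3\ll A_n^2$, we get $0\le h(T)-1/A_n\ll1/(1+T^2)$.
Now (\ref{Wline}) reads $\int_T^\infty h\dd(\cos\Theta_n)$.
The constant $1/A_n$ gives the main term, and the second mean value theorem bounds the rest by $2(h(T)-1/A_n)$. \qed

\begin{lemma}\label{L3}
We have $\frac2\pi\int_0^\infty(1-\cos\Theta_n)\dd T=A_n$ and, as $n\to\infty$,
\[
J_n\defi\frac2\pi\int_0^\infty(1-\cos\Theta_n)\log T\dd T
=A_n(\log A_n+\gamma-1)-\frac13+O\Bigl(\frac1{\log n}\Bigr).
\]
\end{lemma}

\proof Write $A=A_n$ and $g_n=1+\sum r_m/(w-a_m)$, so that $\sum r_m=A$ and
$1-\cos\Theta_n=\sum r_ma_m/(a_m^2+T^2)$. This gives the first formula, and also $J_n=\sum r_m\log a_m$.
Using $\log a=\int_0^\infty\bigl(\frac1{y+1}-\frac1{y+a}\bigr)\dd y$, we obtain
\[
J_n=\int_0^\infty\Bigl[\e^{-A/y}-1+\frac A{y+1}\Bigr]\dd y+\int_0^\infty\bigl[g_n(\hf-y)-\e^{-A/y}\bigr]\dd y .
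\]
The substitution $y=A/v$ evaluates the first integral as $A(\log A+\gamma-1)$.

In the second integral, take first $y\le2a_n$. There $\e^{-A/y}$ is exponentially small in $n$.
By (\ref{glog}), for an absolute $c>0$, we have $|g_n(\hf-y)|\le\e^{-cy}$ on this whole range,
and $|g_n(\hf-y)|\le\e^{-cy\log n}$ for $y\le\sqrt n$. So this range contributes $O(1/\log n)$.

For $y\ge2a_n$, we have $\log g_n(\hf-y)=-2\sum\operatorname{artanh}(a_m/y)=-A/y-\Delta(y)$, where
\[
0\le\Delta(y)=\frac B{y^3}+O\Bigl(\frac{n^6}{y^5}\Bigr),\qquad
B=\frac23\sum a_m^3=\frac{A^2}3\bigl(1+O(1/n)\bigr).
\]
The integrand is then $\e^{-A/y}[-By^{-3}+O(n^6y^{-5}+n^8y^{-6})]$.
As $\int_0^\infty\e^{-A/y}y^{-k}\dd y=(k-2)!\,A^{1-k}$, this range contributes $-\frac13+O(1/n)$. \qed

\subsection{The high zeros}

\begin{proposition}\label{P1}
Uniformly for $2\le H\le n$,
\[
\dL_n=\sum_{|T_\rho|\le H}W_n(\rho)+O\Bigl(\Bigl(\frac nH\Bigr)^{\tau}\frac{\log H}H\Bigr).
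\]
\end{proposition}

\proof For $|T_\rho|>H$, integrate $f_n$ horizontally from $\hf+\mi T_\rho$ to $\rho$. Lemmas \ref{L1} and \ref{L2} give
\[
W_n(\rho)=\frac{1-\cos\Theta_n(|T_\rho|)}{A_n}+O\bigl((n/H)^\tau T_\rho^{-2}\bigr).
\]
By (\ref{RvM}) these errors add up to the stated bound.
Extending the sum of the main terms to all zeros costs $O(n^{-2}H\log H)$, which is also acceptable.
The extended sum is
\[
\frac2{A_n}\int_{0^-}^\infty(1-\cos\Theta_n)\dd N .
\]
After an integration by parts, the error term of (\ref{RvM}) contributes
\[
\ll\frac1{A_n}\Bigl(1+\int_0^\infty\ell_n(T)\log(2+T)\dd T\Bigr)\ll\frac{\log n}n\ll\frac{\log H}H .
\]
By Lemma~\ref{L3}, the smooth part of $N$ contributes
\[
\frac{J_n}{2A_n}+\hf\log\frac d{2\pi}=\hf\log\frac{A_n}2+C_d+O(n^{-2})=\log n+C_d+O(1/n).
\]
The result now follows from (\ref{Sum}). \qed

\subsection{The low zeros}

Fix $\alpha\in(0,\qt]$ such that $\tau+2\alpha<a_1$, every zero is at distance more than $3\alpha$ from $0$ and $1$,
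and $\alpha<\tau$ if $\tau>0$.
By Stirling's formula, $G(x)\ll(1+|T|)^{-2-t}\le(1+|T|)^{-3/2}$ on the disks $|x-\rho|\le2\alpha$ with $t_\rho\ge0$.
Cauchy's estimates then give, for each $k\ge0$,
\begin{equation}\label{Gk}
G^{(k)}(\rho-y)\ll_k(1+|T_\rho|)^{-3/2}\qquad(t_\rho\ge0,\ 0\le y\le\alpha).
\end{equation}
We may thus define a real continuous function of $u\ge0$ by the absolutely convergent series
\begin{equation}\label{Ydef}
Y(u)\defi\sum_{t_\rho\ge0}\int_0^\alpha G(\rho-y)\,\e^{(\rho-\frac12-y)u}\dd y .
\end{equation}

\begin{proposition}\label{P2}
There is $\eta>0$ such that, as $n\to\infty$ and uniformly for $|\e^u-n|\le2$,
\[
\dL_n=(-1)^nY(u)+O(n^{\tau-\eta}).
\]
\end{proposition}

\proof Apply Proposition~\ref{P1} with $H=n^{1/3}$; its error is $O(n^{\tau-1/4})$.
For $t_\rho\ge0$ write
\[
W_n(\rho)=W_n(\rho-\alpha)+\Re\int_0^\alpha f_n(\rho-y)\dd y .
\]
We first show that, among the zeros with $|T_\rho|\le H$, the terms $W_n(\rho-\alpha)$ with $t_\rho\ge0$
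and the terms $W_n(\rho)$ with $t_\rho<0$ are negligible.
Note that $W_n(\hf+\mi T)\ll1/(1+T^2)$ for $|T|\le H$, by Lemma~\ref{L2}.

1) Let $\tau>0$. All the points $x$ in question lie in the strip $-\tau\le t\le\tau-\alpha$.
Join each of them horizontally to the critical line.
For the finitely many with $|T|\le1$, use instead a fixed path in that strip avoiding $0$ and $1$.
Lemma~\ref{L1} gives $W_n(x)\ll n^{\tau-\alpha}/(1+T^2)$, so the total is $O(n^{\tau-\alpha})$.

2) Let $\tau=0$. Integrate $f_n$ from $\hf+\mi H$ to $\hf-\alpha+\mi H$, then down to $\hf-\alpha+\mi|T_\rho|$.
Lemma~\ref{L1} gives
\[
W_n(\rho-\alpha)\ll H^{-2}+n^{-\alpha}(1+|T_\rho|)^{\alpha-1}.
\]
The total is $\ll(H^{-1}+(H/n)^\alpha)\log H$, again a power saving.

In the remaining integrals $|w|\ll H$, and $u=\log n+O(1/n)$. So (\ref{gG}) and Stirling's formula give
\[
f_n(x)=(-1)^nG(x)\,\e^{wu}\bigl(1+O(H^2/n)\bigr).
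\]
By (\ref{Gk}), the total error in this replacement is $O(n^{\tau-1/3})$,
and the zeros with $|T_\rho|>H$ contribute $O(n^\tau H^{-1/2}\log H)$ to $Y(u)$. \qed

\section{Resulting criteria for RH}

\subsection{The sharp asymptotic alternative}

\begin{theorem}\label{TA}
Let $\Xi$ be admissible. For every $K\ge1$, as $n\to\infty$,
\begin{equation}\label{Exp}
\dL_n=(-1)^n\sum_{k=0}^{K-1}\frac{(-1)^k}{(\log n)^{k+1}}\sum_{t_\rho\ge0}G^{(k)}(\rho)\,n^{\rho-\frac12}
+O_K\Bigl(\frac{n^\tau}{(\log n)^{K+1}}\Bigr),
\end{equation}
and the inner series converge absolutely. For every zero $\rho$ and for each sign,
\begin{equation}\label{Om}
\limsup_{n\to\infty}\ \pm\,\dL_n\,\frac{\log n}{n^{t_\rho}}\ \ge\ m_\rho|G(\rho)|>0 .
\end{equation}
The following alternative results.

\smallskip
\noindent$\bullet$ RH false: $\La_n=O(n^\tau/\log n)$, and for every $\eps>0$ each of the inequalities
$\La_n>n^{\tau-\eps}$ and $\La_n<-n^{\tau-\eps}$ holds infinitely often.
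If $\tau$ is attained by a zero, the order $n^\tau/\log n$ is attained with both signs.

\smallskip
\noindent$\bullet$ RH true: with $\Phi(u)\defi\sum_\rho G(\rho)\,\e^{\mi T_\rho u}$,
\begin{equation}\label{RHT}
\La_n=\log n+C_d+(-1)^n\,\frac{\Phi(\log n)}{\log n}+O\Bigl(\frac1{\log^2n}\Bigr),
\end{equation}
and for each sign
\begin{equation}\label{Const}
0<\limsup_{n\to\infty}\ \pm\,\dL_n\log n=\sup_{u\in\mathbb R}|\Phi(u)|\le\sum_\rho|\rho|^{-2}.
\end{equation}
\end{theorem}

To prove (\ref{Exp}), insert the Taylor expansion of $G(\rho-y)$ at $y=0$ into (\ref{Ydef}).
By (\ref{Gk}), the remainder after $K$ terms is $O_K(y^K(1+|T_\rho|)^{-3/2})$.
Now use $\int_0^\alpha y^k\e^{-yu}\dd y=k!\,u^{-k-1}+O_k(\e^{-\alpha u/2})$,
and apply Proposition~\ref{P2} with $u=\log n$.
The other statements are proved in the next two subsections.

\subsection{The oscillations, and the case RH false}

We use the classical device of locating a singularity of a Laplace transform \cite[chap.~V]{In}.
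Let $\rho_0$ be a zero with no other zero to its right on its horizontal line. Then $t_0\defi t_{\rho_0}\ge0$. We claim that
\begin{equation}\label{Ylow}
M\defi\limsup_{u\to\infty}u\,\e^{-t_0u}|Y(u)|\ \ge\ m_{\rho_0}|G(\rho_0)| .
\end{equation}
Suppose $M<\infty$. Then $\widehat Y(x)=\int_0^\infty Y(u)\e^{-wu}\dd u$ is holomorphic for $t>t_0$, and
\[
|\widehat Y(\rho_0+\eps)|\le(M+o(1))\log(1/\eps)\qquad(\eps\downarrow0).
\]
For $t>\tau$, termwise integration gives
\[
\widehat Y(x)=\sum_{t_\rho\ge0}\int_0^\alpha\frac{G(\rho-y)}{x-\rho+y}\dd y .
\]
The right side is holomorphic off the segments $[\rho-\alpha,\rho]$, which form a locally finite family.
None of them meets the ray $\{\rho_0+\eps:\eps>0\}$, so the identity persists along that ray by analytic continuation.
The point $\rho_0$ lies only on its own segment. Hence
\[
\widehat Y(\rho_0+\eps)=m_{\rho_0}G(\rho_0)\log(1/\eps)+O(1),
\]
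and (\ref{Ylow}) follows.

For each large $u$ there are integers $n$ of both parities with $|\e^u-n|\le2$.
So, provided $t_0>\tau-\eta$, Proposition~\ref{P2} turns (\ref{Ylow}) into (\ref{Om}) for $\rho_0$, with either sign.
This covers every zero with $t_\rho=\tau$.
If $t_\rho<\tau$, choose $\rho_0$ as above with $t_0>\max(t_\rho,\tau-\eta)$; the left side of (\ref{Om}) is then $+\infty$.
This proves (\ref{Om}).

When $\tau>0$, the term $\log n+C_d$ is negligible against any positive power of $n$.
The first branch of the alternative thus follows from (\ref{Exp}) and (\ref{Om}). \qed

\subsection{The case RH true}

Formula (\ref{RHT}) is (\ref{Exp}) with $\tau=0$ and $K=1$.
The series $\Phi$ converges absolutely, so it is real, uniformly continuous and almost periodic.
In particular $\limsup_{u\to\infty}|\Phi(u)|=\sup|\Phi|$.
Every large $u$ is within $o(1)$ of $\log n$ for some even $n$ and for some odd $n$, which gives the equality in (\ref{Const}).
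The lower bound there comes from (\ref{Om}), and the upper bound from $|G(\rho)|=|\rho|^{-2}$. \qed

\subsection{The full Li criterion}

\begin{theorem}\label{TL}
For the sequence {\rm(\ref{Lz})}, RH holds if and only if $\La_n>0$ for all $n\ge1$.
\end{theorem}

Instead of adding the contributions of the zeros, whose signs vary,
we express $\La_n$ through the \emph{modulus} of $\Xi$ on the critical line, against a \emph{nonnegative} kernel.
The identity is of Poisson--Jensen type, like those of Balazard--Saias--Yor \cite{BSY}
and Sekatskii--Beltraminelli--Merlini \cite{SBM} for $\log|\zeta|$.

\begin{proposition}\label{P3}
If $\Xi$ is admissible and satisfies RH, then for all $n\ge1$
\begin{equation}\label{Pos}
\La_n=\frac1{2\pi}\int_{-\infty}^\infty\frac{|1-g_n(\hf+\mi T)|^2}{T^2+\qt}\ \log\frac1{|\Xi(\hf+\mi T)|}\dd T .
\end{equation}
\end{proposition}

\proof Consider the rational function
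\[
\kappa_n(x)\defi\frac{g_n(x)+g_n(x)^{-1}-2}{x(x-1)}=\frac{(g_n(x)-1)^2}{x(x-1)\,g_n(x)} .
\]
It is $O_n(|x|^{-4})$ at infinity. On the critical line, where $|g_n|=1$, it equals the kernel $|1-g_n|^2/(T^2+\qt)$.
In the half-plane $t>0$, the difference $\kappa_n-f_n$ is holomorphic apart from a simple pole at $x=1$.

For real $V$, the function
\[
\varphi_V(x)\defi\log\frac{w^2+V^2}{\qt+V^2}
\]
is holomorphic in $t>0$ and vanishes at $x=1$.
So the only poles of $\kappa_n\varphi_V$ there are the nodes, and the sum of its residues is
\[
\sum_{m=1}^n(\Res_{x_m}f_n)\,\varphi_V(x_m)=2W_n(\hf+\mi V).
\]
The growth of $\varphi_V$ at infinity and its boundary singularities are only logarithmic.
We may therefore apply the residue theorem to the whole half-plane, whose boundary is described downwards.
Taking real parts, we get
\begin{equation}\label{One}
W_n(\hf+\mi V)=-\frac1{4\pi}\int_{-\infty}^\infty\kappa_n(\hf+\mi T)\,\log\frac{|V^2-T^2|}{V^2+\qt}\dd T .
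\end{equation}

For $|V|\ge1$, the integral of the absolute value of this integrand is $O_n(V^{-2})$.
Indeed, on $|T|\le|V|/2$ the logarithm is $O((1+T^2)/V^2)$,
while the range $|T|>|V|/2$ contributes $O_n(|V|^{-3})$, as the substitution $T=Vv$ shows.
We may thus put $V=T_\rho$ in (\ref{One}) and sum over $\rho$ under the integral sign.
Under RH, the Hadamard product gives
\[
\sum_\rho\log\frac{|T_\rho^2-T^2|}{T_\rho^2+\qt}=2\log|\Xi(\hf+\mi T)| ,
\]
and (\ref{Pos}) follows from (\ref{Sum}). \qed

\noindent\emph{Proof of Theorem \ref{TL}.}
If RH is false, then $\La_n<0$ infinitely often, by Theorem~\ref{TA}.
For the converse we use Riemann's representation \cite[\S\,10.1]{Ti},
\[
\xi(\hf+w)=\int_0^\infty\omega(u)\cosh(wu)\dd u,
\]
\[
\omega(u)=4\sum_{k\ge1}\bigl(2\pi^2k^4\e^{9u/2}-3\pi k^2\e^{5u/2}\bigr)\e^{-\pi k^2\e^{2u}} .
\]
Every term of $\omega(u)$ is positive for $u\ge0$. Consequently, for all real $T$,
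\begin{equation}\label{Max}
|2\xi(\hf+\mi T)|\le2\xi(\hf)<2\xi(1)=1 .
\end{equation}
The integrand in (\ref{Pos}) is then positive almost everywhere, so RH implies $\La_n>0$. \qed

\noindent Remark. The proof that RH implies positivity does not use the location of the nodes.
It applies to any finite set of real nodes $x_m>1$, and so covers the sparser choices suggested in \cite[\S\,2.1]{V}.

\subsection{Dirichlet L-functions}

Theorem~\ref{TA} already applies to every real primitive $\chi$.
For the full criterion, Proposition~\ref{P3} shows that it is enough to have $|\xi_\chi(\hf+\mi T)|<\xi_\chi(1)$ for all real $T$.
We write $\La_{\chi,n}$ for the sequence attached to $\chi$.

\begin{proposition}\label{P4}
There is an absolute constant $d_0$ with the following property.
If $\chi$ is real and primitive, of conductor $3\le d\le8$ or $d\ge d_0$,
then RH for $L_\chi$ is equivalent to $\La_{\chi,n}>0$ for all $n\ge1$.
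Moreover, if RH holds for all real primitive $\chi$, then $\La_{\chi,n}>0$ for all but finitely many pairs $(\chi,n)$.
\end{proposition}

\proof Positivity implies RH by Theorem~\ref{TA}. Assume RH for $L_\chi$.
With $\theta_\chi(v)=\sum_{k\ge1}\chi(k)k^b\e^{-\pi k^2v/d}$, we have \cite[chap.~9]{Da}
\[
\xi_\chi(\hf+w)=2(\pi/d)^{b/2}\int_1^\infty\theta_\chi(v)\,v^{(2b-3)/4}\cosh(\hf w\log v)\dd v .
\]
For $d\le8$ and $v\ge1$ we have $\theta_\chi(v)>0$, because $\sum_{k\ge2}k\,\e^{-\pi(k^2-1)/8}<0.76$.
The analogue of (\ref{Max}) follows.

For large $d$ we use two standard consequences of RH for $L_\chi$, both uniform in $\chi$:
$L_\chi(\hf+\mi T)\ll_\eps(d(2+|T|))^\eps$ \cite[Cor.~5.20]{IK}, and $L_\chi(1)\gg1/\log\log d$ \cite{Lw}.
As the Gamma factor decays exponentially in $|T|$, they give, with an absolute constant,
\[
\frac{|\xi_\chi(\hf+\mi T)|}{\xi_\chi(1)}
=\Bigl(\frac\pi d\Bigr)^{1/4}\,\frac{|\Gamma(\frac14+\frac b2+\frac{\mi T}2)|}{\Gamma(\frac{1+b}2)}\,
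\frac{|L_\chi(\hf+\mi T)|}{L_\chi(1)}\ll d^{-1/5}.
\]
This is less than $1$ for $d\ge d_0$.
Each of the finitely many other characters has $\La_{\chi,n}\to+\infty$, by (\ref{RHT}). \qed

\section{Quantitative aspects}

\subsection{The constant in the Riemann case}

For $\zeta$ under RH, the bound in (\ref{Const}) is
$\sum_\rho|\rho|^{-2}=2+\gamma-\log4\pi=0.04619\ldots$ \cite[chap.~12]{Da}.
By Kronecker's theorem it is an equality if the distinct positive ordinates are linearly independent over $\mathbb Q$.
For comparison, the six values of $\dL_n$ listed in \cite[\S\,4.1]{V}, with $2000\le n\le500000$,
give values of $\dL_n\log n$ between $-0.014$ and $0.020$.

\subsection{The Davenport--Heilbronn sequences}\label{SDH}

The two Davenport--Heilbronn functions $f_\pm$ of \cite[\S\,4.4]{V} are Dirichlet series
with first coefficient $1$ and all coefficients less than $3.53$ in modulus.
They do not vanish for $\Re x\ge2.9$, since $3.53\,(\zeta(2.9)-1)<1$.
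They satisfy the functional equation of an odd character modulo $5$ up to sign,
and (\ref{RvM}) follows by the usual argument (see \cite{BG}).
Their completions, normalized at $x=1$, are thus admissible with $b=1$, $d=5$ and $\tau\le2.4$.

Both have zeros off the critical line, so by Theorem~\ref{TA} both sequences $\{\La_{\pm,n}\}$ change sign infinitely often.
The function $f_+$ even has zeros with $\Re\rho>1$ \cite[\S\,10.25]{Ti}.
Hence $\La_{+,n}/\sqrt n$ is unbounded above and below, although its values computed in \cite{V,V2} all follow the ``RH true'' pattern.

\subsection{The averaged remainder}

Let $\aL_n\defi\hf(\dL_n+\dL_{n-1})$. For $\zeta$, Voros observed that $n\,\aL_n\approx0.25$ \cite[\S\,4.2]{V}.
The next result identifies this constant and makes the law a criterion for RH.
It is a counterpart of Arias de Reyna's $\ell^2$ criterion for Keiper's constants \cite{AR}.

\begin{theorem}\label{TM}
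An admissible function satisfies RH if and only if
\begin{equation}\label{l2}
\sum_{n\ge2}\frac1n\Bigl(n\,\aL_n-\frac{1+2b}4\Bigr)^2<\infty .
\end{equation}
In particular, for $\zeta$ under RH and for each $\eps>0$, the integers $n$ with $|n\,\aL_n-\qt|>\eps$
have a convergent sum of reciprocals, and so have density zero.
\end{theorem}

\proof If (\ref{l2}) holds, Cauchy--Schwarz gives $\sum_{k=2}^n|\aL_k|\ll\log n$.
Then $\dL_n=O(\log n)$, and $\tau=0$ by Theorem~\ref{TA}.

Conversely, assume RH. By (\ref{Sum}) and (\ref{Wline}) we have the formula of Oesterl\'e type used in \cite[\S\,3.3]{V},
\begin{equation}\label{Oe}
\La_n=2\int_0^\infty\frac{N(T)\sin\Theta_n(T)}{T^2+\qt}\dd T .
\end{equation}
Introduce the Malmquist--Takenaka functions of the nodes,
\[
e_n(T)\defi\frac{g_{n-1}(\hf+\mi T)}{a_n-\mi T}.
\]
They are orthogonal in $L^2(\mathbb R)$, with $\|e_n\|^2=\pi/a_n$.
Indeed, for $n>k$ the product $e_n\overline{e_k}$ is a rational function of $w=\mi T$ that is $O(w^{-2})$ at infinity
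and has no pole in $\Re w\le0$.
On the critical line, $g_n+g_{n-1}=-2\mi Te_n$ and $g_{n-1}-g_n=2a_ne_n$. Therefore
\begin{equation}\label{MT}
\sin\Theta_n+\sin\Theta_{n-1}=2T\Re e_n,\qquad \cos\Theta_{n-1}-\cos\Theta_n=2a_n\Re e_n .
\end{equation}

By (\ref{RvM}),
\[
\frac{4TN(T)}{T^2+\qt}=\frac2\pi\log\frac{dT}{2\pi\e}+q(T)\qquad\mbox{with }q\in L^2(0,\infty).
\]
Put $q_n=\int_0^\infty q\,\Re e_n\dd T$. Bessel's inequality gives $\sum nq_n^2<\infty$.
Let $p(A)=A\bigl(\log(A/2)+2C_d-1\bigr)$. From (\ref{Oe}), (\ref{MT}), Lemma~\ref{L3} and $2a_n=A_n-A_{n-1}$, we get
\[
\La_n+\La_{n-1}=\frac{p(A_n)-p(A_{n-1})}{A_n-A_{n-1}}+q_n+O\Bigl(\frac1{n\log n}\Bigr).
\]
The constant $-\frac13$ of Lemma~\ref{L3} has cancelled here.
Since $p'(A)=\log(A/2)+2C_d$, the trapezoidal rule evaluates the quotient as
\[
\hf\log\frac{A_n}2+\hf\log\frac{A_{n-1}}2+2C_d+O(n^{-2})
=\log n+\log(n-1)+2C_d+\frac{1+2b}{2n}+O(n^{-2}).
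\]
Thus $n\,\aL_n-\frac{1+2b}4=\hf nq_n+O(1/\log n)$, which implies (\ref{l2}). \qed

The exceptional set cannot be removed using only RH and (\ref{RvM}).

\begin{proposition}\label{P5}
There is an admissible function with $b=0$ and $d=1$ that satisfies RH and for which $n\,\aL_n$ is unbounded.
\end{proposition}

\proof Start from points $\hf+\mi T_\rho$, where the $T_\rho$ are the ordinates of the Riemann zeros.
A point at height $\pm T$ contributes $D_n(T)=W_n(\hf+\mi T)+W_{n-1}(\hf+\mi T)$ to $\La_n+\La_{n-1}$.
By (\ref{Wline}) and (\ref{MT}),
\[
D_n'(T)=-\frac{2T\Re e_n(T)}{T^2+\qt},\qquad |D_n'(T)|\le\frac2{T^2}.
\]
For large $n$ and $n^{1/4}\le T\le n^{1/2}+1$, we have $|e_n|\asymp1/n$ and
$(\arg e_n)'=\ell_{n-1}+a_n/(a_n^2+T^2)\asymp\log n$.
So on each interval $[T,T+1]$ in this range, $D_n$ has oscillation $\gg1/(nT\log n)$.

Raise each ordinate in $[n^{1/4},n^{1/2}]$ by a freely chosen amount in $[0,1]$, and move its opposite symmetrically.
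Then $n\,\aL_n$ ranges over an interval of length
\[
\gg\frac1{\log n}\sum_{n^{1/4}\le T_\rho\le n^{1/2}}\frac1{T_\rho}\gg\log n ,
\]
so we can arrange that $|n\,\aL_n|\gg\log n$.
Do this successively for $n=n_1,n_2,\ldots$, with $n_1$ large and $n_{j+1}=n_j^8$.
The moves after step $j$ involve only heights $T\ge n_j^2$, so they change $n_j\aL_{n_j}$ by $O(n_j^{-1}\log n_j)$.
Each point moves at most once, so (\ref{RvM}) is preserved.
The product of $(w^2+T^2)/(\qt+T^2)$ over the final positive ordinates $T$ is the required function. \qed

\subsection*{Concluding remarks}

Two questions are not settled here.
We do not know whether the finite set of exceptional pairs $(\chi,n)$ allowed by Proposition~\ref{P4} is empty.
We also do not prove that $n\,\aL_n\to\qt$ along all integers for $\zeta$ itself.
By Proposition~\ref{P5}, that would require information on the ordinates beyond the Riemann--von Mangoldt formula.

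\begin{thebibliography}{99}

\bibitem{Al} L. Alp\"oge (with Claude), announcement of a proof of the Riemann hypothesis and Dirichlet GRH,
with Lean formalization (20 November 2026), \texttt{https://alpo.ge/remark.pdf}.

\bibitem{AR} J. Arias de Reyna, \emph{Asymptotics of Keiper--Li coefficients},
Funct. Approx. Comment. Math. \textbf{45} (2011) 7--21.

\bibitem{BSY} M. Balazard, E. Saias and M. Yor, \emph{Notes sur la fonction $\zeta$ de Riemann, 2},
Adv. Math. \textbf{143} (1999) 284--287.

\bibitem{Ba} W.D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198.

\bibitem{BG} E. Bombieri and A. Ghosh, \emph{Around the Davenport--Heilbronn function},
Russian Math. Surveys \textbf{66} (2011) 221--270.

\bibitem{BL} E. Bombieri and J.C. Lagarias, \emph{Complements to Li's criterion for the Riemann Hypothesis},
J. Number Theory \textbf{77} (1999) 274--287.

\bibitem{Da} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer (2000).

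\bibitem{In} A.E. Ingham, \emph{The Distribution of Prime Numbers}, Cambridge Univ. Press (1932).

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. (2004).

\bibitem{K} J.B. Keiper, \emph{Power series expansions of Riemann's $\xi$ function},
Math. Comput. \textbf{58} (1992) 765--773.

\bibitem{Lg} J.C. Lagarias, \emph{Li coefficients for automorphic L-functions},
Ann. Inst. Fourier \textbf{57} (2007) 1689--1740.

\bibitem{Li} X.-J. Li, \emph{The positivity of a sequence of numbers and the Riemann Hypothesis},
J. Number Theory \textbf{65} (1997) 325--333.

\bibitem{Lw} J.E. Littlewood, \emph{On the class-number of the corpus $P(\sqrt{-k})$},
Proc. London Math. Soc. (2) \textbf{27} (1928) 358--372.

\bibitem{SBM} S.K. Sekatskii, S. Beltraminelli and D. Merlini,
\emph{A few equalities involving integrals of the logarithm of the Riemann zeta-function and equivalent to the Riemann hypothesis},
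arXiv:0806.1596.

\bibitem{Ti} E.C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function},
2nd ed., revised by D.R. Heath-Brown, Oxford Univ. Press (1986).

\bibitem{V0} A. Voros, \emph{Sharpenings of Li's criterion for the Riemann Hypothesis},
Math. Phys. Anal. Geom. \textbf{9} (2006) 53--63.

\bibitem{V} A. Voros, \emph{Discretized Keiper/Li approach to the Riemann Hypothesis}, arXiv:1703.02844.

\bibitem{V2} A. Voros, \emph{From asymptotic to closed forms for the Keiper/Li approach to the Riemann Hypothesis},
arXiv:2204.01036.

\end{thebibliography}

\end{document}
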